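\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{An elementary computation of the complexity of isometry between separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Melleray's theorem that isometry of separable Banach spaces is Borel bireducible with the universal orbit equivalence relation. Both reductions are built directly from textbook facts. They use neither the Urysohn space, nor Lipschitz-free spaces, nor the completeness of any other classification problem.
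\end{abstract}

\section{Introduction}

Melleray \cite{Mel} showed that classifying separable Banach spaces up to isometry is exactly as hard as classifying the orbits of arbitrary Polish group actions. He deduced this from two substantial bodies of work, due to Gao and Kechris \cite{GK} and to Weaver \cite{W}. Our purpose is to prove the theorem from scratch, in a few pages. We first fix the terminology, for which the reference is \cite{K}.

\medskip
\noindent{\bf (A) Notation and standard facts.}

Banach spaces are real, and isometries are onto. By the Mazur--Ulam theorem, isometric Banach spaces are linearly isometric, so we only consider linear isometries between them. A \emph{Polish metric space} is a nonempty complete separable metric space.

Fix a separable Banach space $W$ containing a linear isometric copy of every separable Banach space. One can take $C[0,1]$, or the space used in \cite{Mel}; the choice plays no role. The closed linear subspaces of $W$ form a standard Borel space $\SB$, whose Borel sets are generated by the sets $\{B : B\cap O\neq\emptyset\}$ with $O\subset W$ open. We write $\equiv$ for linear isometry on $\SB$.

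Besides the basic properties of Borel sets and Baire category, we use three classical facts.
\begin{itemize}
\item A Polish group has a compatible left-invariant metric $d\leq 1$ (Birkhoff--Kakutani, \cite[9.1]{K}).
\item There are Borel maps $s_n\colon\SB\to W$ such that $(s_n(B))_n$ is a dense sequence of $B$ for every $B$ (Kuratowski--Ryll-Nardzewski, \cite[12.13]{K}).
\item If $X$ is standard Borel, $Y$ is Polish and $R\subset X\times Y$ is Borel, then the set of $x$ whose section $R_x$ is nonmeager is Borel (Montgomery--Novikov, \cite[16.1]{K}).
\end{itemize}

\noindent{\bf (B) Orbit equivalence relations.}

Given equivalence relations $E$, $E'$ on standard Borel spaces, $E\leq_B E'$ means that some Borel map $f$ satisfies $xEy\Leftrightarrow f(x)E'f(y)$. When also $E'\leq_B E$, the relations are \emph{Borel bireducible}. An \emph{orbit equivalence relation} is the relation $E_G^X$ of lying in the same orbit, for a Borel action of a Polish group $G$ on a standard Borel space $X$. It is \emph{universal} if every orbit equivalence relation Borel reduces to it. Such relations exist \cite{BK}, as our proof will show again, and any two of them are bireducible.

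\medskip
\noindent{\bf (C) Earlier work.}

The proof in \cite{Mel} starts from the theorem of Gao and Kechris \cite{GK} that isometry of Polish metric spaces is bireducible with the universal relation; the lower bound in that theorem is independently due to Clemens \cite{C}. It passes to Banach spaces through Weaver's description of the isometries of Lipschitz-free spaces over concave metric spaces.

A second proof of the lower bound for $\equiv$ combines the Banach--Stone theorem with Zielinski's theorem \cite{Z} on homeomorphism of compact spaces. In the simplified form given by Rosendal and Zielinski \cite{RZ}, it uses the Roelcke compactification of a universal Polish group, followed by a topological coding of closed relations. The proofs of the upper bound known to us extend isomorphisms to a large homogeneous space, either by Kat\v{e}tov's construction of the Urysohn space \cite{GK,E} or by Anderson's extension theorem in the Hilbert cube \cite{RZ}.

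\medskip
\noindent{\bf (D) The main theorem and the plan of the proof.}

\begin{thm*}[Melleray]
Linear isometry of separable Banach spaces and the universal orbit equivalence relation are Borel bireducible.
\end{thm*}

In Section 2 we realize a bounded metric space and its opposite as the strongly exposed points of a unit ball. One inequality does the work of Weaver's theory. Section 3 contains the two reductions. For the lower bound, we turn an orbit into a metric space by adding countably many points to the completion of the group. For the upper bound, we observe that two suitable quotient maps from $\ell_1$ onto the same space differ by a small perturbation of a permutation of the basis, and that these perturbations fit into a Polish group.

To our knowledge, the construction of Section 2 and the use of this group are new. Several ingredients are not. Adding spikes to a ball to control its isometries goes back at least to Bellenot \cite{B}, and recovering a metric space from the extremal structure of a convex set is the idea behind \cite{W,Mel,S}. Proposition \ref{metric} is a streamlined version of the lower bound of Clemens and Gao--Kechris (see also \cite{MR}), using the closed sets that Becker and Kechris \cite[\S2.6]{BK} attach to a point of a $G$-space. Proposition \ref{upper} is a variation on the theorem of Lindenstrauss and Rosenthal \cite{LR} on the uniqueness of quotient maps from $\ell_1$, and uses von Neumann's matching of sequences with the same cluster points (see \cite{H}).

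\section{Banach spaces with prescribed strongly exposed points}

A point $z$ of a convex subset $C$ of a Banach space is \emph{strongly exposed} if some continuous linear functional $\varphi$ attains its supremum over $C$ at $z$, and every sequence $(z_n)$ in $C$ with $\varphi(z_n)\to\varphi(z)$ converges to $z$. Such a point is extreme.

Let $(M,d)$ be a Polish metric space with $d\leq1$. For $a\in M$, define a function $u_a$ on the disjoint union $M\sqcup\N$ by
\[
u_a=2-d(a,\cdot)\ \text{ on } M,\qquad u_a=0\ \text{ on }\N .
\]
Thus $1\leq u_a\leq 2$ on $M$, and $\|u_a-u_b\|_\infty=d(a,b)$. Let $Z$ be the closed linear span in $\ell_\infty(M\sqcup\N)$ of the $u_a$ and of the indicator functions $\chi_n$ of the points $n\in\N$. Let $U$ be the closed unit ball of $Z$, and put
\[
A=U\cup\{\pm u_a : a\in M\},\qquad C=\overline{\mathrm{conv}}\,A .
\]
The set $C$ is symmetric and $U\subset C\subset 2U$. So $C$ is the unit ball of a norm $\|\cdot\|$ on $Z$ with $\|z\|\leq\|z\|_\infty\leq2\|z\|$. We call $B(M)$ the separable Banach space $(Z,\|\cdot\|)$.

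\begin{lem}\label{exposed}
The strongly exposed points of $C$ are exactly the $\pm u_a$, $a\in M$. Moreover, $\|u_a-u_b\|=d(a,b)$ and $\|u_a+u_b\|\geq 3/2$ for all $a,b\in M$.
\end{lem}

\begin{proof}
Fix $a\in M$. Every $z\in A$ satisfies
\[
\|z-u_a\|_\infty\leq 3\,\bigl(2-z(a)\bigr).
\]
Indeed, for $z=u_b$ the left side equals $2-z(a)$. For $z\in U$ it is at most $3$, while $z(a)\leq1$. For $z=-u_b$ it is at most $4$, while $z(a)\leq-1$. The inequality defines a closed convex set, so it holds on $C$. Since $u_a(a)=2$, evaluation at $a$ strongly exposes $u_a$. By symmetry, $-u_a$ is strongly exposed too.

Conversely, let $\varphi$ strongly expose $z\in C$. As $\sup_A\varphi=\sup_C\varphi$, the point $z$ is a limit of points of $A$. But $A$ is closed, because $M$ is complete, so $z\in A$. If $z$ were in $U$, both points $z\pm\frac12\chi_n$ would be in $U$ for large $n$, since $z(n)\to0$, and $z$ would not be extreme. Hence $z=\pm u_a$ for some $a$.

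Finally, the functional $z\mapsto\frac12(z(a)-z(b))$ is at most $1$ on $A$, hence on $C$, and takes the value $d(a,b)$ at $u_a-u_b$. Therefore
\[
d(a,b)\leq\|u_a-u_b\|\leq\|u_a-u_b\|_\infty=d(a,b).
\]
Also $2\|u_a+u_b\|\geq u_a(a)+u_b(a)\geq3$.
\end{proof}

\begin{prop}\label{banach}
Two Polish metric spaces $M$, $M'$ of diameter at most $1$ are isometric if and only if $B(M)$ and $B(M')$ are linearly isometric.
\end{prop}

\begin{proof}
The construction of $B(M)$ involves no choice, which gives one implication. For the other, consider the set of strongly exposed points of the unit ball of $B(M)$. By Lemma \ref{exposed}, those of its points which lie within distance $1$ of any given one form an isometric copy of $M$. This description is preserved by linear isometries.
\end{proof}

To check Borelness later, we record a formula for the norm. If $(a_i)$ is a dense sequence of $M$, then
\begin{equation}\label{formula}
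\|z\|=\inf_t\Bigl(\bigl\|z-\sum_i t_iu_{a_i}\bigr\|_\infty+\sum_i|t_i|\Bigr),
\end{equation}
where $t$ ranges over the finitely supported rational sequences. Indeed, the right side is at least $\|z\|$ by the triangle inequality. It is also a continuous seminorm which is at most $1$ on $A$, hence on $C$.

\section{The two reductions}

\noindent{\bf (A) Coding by seminorms.}

Let $(e_n)$ be the basis of $\ell_1$, and $V\subset\ell_1$ the countable set of finitely supported rational vectors. Let $\cS_k$ be the set of seminorms $p$ on $\ell_1$ with $p\leq k\|\cdot\|_1$, and let $\cS=\bigcup_{k\in\N}\cS_k$. Restriction to $V$ identifies each $\cS_k$ with a compact subset of $\R^V$, so $\cS$ is a standard Borel space. The map $(p,v)\mapsto p(v)$ is continuous on each $\cS_k\times\ell_1$, hence Borel on $\cS\times\ell_1$.

We say that $p$ \emph{codes} the completion of the normed space $(\ell_1/\ker p,\,p)$. For instance, if $(z_n)$ lies in the unit ball of a Banach space $B$ and spans a dense subspace, then $p(v)=\|\sum v_nz_n\|$ belongs to $\cS_1$ and codes $B$. The next lemma is well known (see \cite{CDDK}); we include a proof for completeness.

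\begin{lem}\label{coding}
There is a Borel map $\cS_1\to\SB$ sending each $p$ to a linear isometric copy of the space it codes.
\end{lem}

\begin{proof}
Give $Q=[-1,1]^{\N}$ the metric $\delta$ induced by the Hilbert norm $(\sum2^{-n}b_n^2)^{1/2}$. The set
\[
Q_p=\Bigl\{b\in Q : \bigl|\sum v_nb_n\bigr|\leq p(v)\text{ for all }v\in V\Bigr\}
\]
is compact and convex, and $p(v)=\max_{b\in Q_p}|\sum v_nb_n|$ by Hahn--Banach. Let $r_p\colon Q\to Q_p$ be the nearest point retraction, and $f_n^p\in C(Q)$ its $n$-th coordinate. Then $\|\sum v_nf_n^p\|_\infty=p(v)$, so $p$ codes the closed linear span of the $f_n^p$.

The relation $b\in Q_p$ is closed in the compact space $\cS_1\times Q$, so $p\mapsto\delta(a,Q_p)$ is lower semicontinuous for each $a\in Q$. Hence $p\mapsto r_p(a)$ has a Borel graph, and is Borel \cite[14.12]{K}. Evaluations generate the Borel sets of $C(Q)$, so $p\mapsto f_n^p$ is Borel. The closed span meets an open set $O$ exactly when $\sum v_nf_n^p\in O$ for some $v\in V$, so it is a Borel function of $p$. It remains to embed $C(Q)$ in $W$.
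\end{proof}

\noindent{\bf (B) From group actions to Banach spaces.}

Fix a Borel action of a Polish group $G$ on a standard Borel space $X$, and Borel sets $X_n\subset X$, $n\in\N$, which separate points. Let $d\leq1$ be a compatible left-invariant metric on $G$, and $\widehat G$ the completion of $(G,d)$. Being Polish and dense in $\widehat G$, the group $G$ is comeager in $\widehat G$ \cite[3.11]{K}.

For $x\in X$, the Borel set $P_n(x)=\{g\in G : g^{-1}x\in X_n\}$ differs from some open subset of $G$ by a meager set. Let $F_n(x)$ be the closure in $G$ of that open set. Then $F_n(x)\mathbin{\triangle}P_n(x)$ is meager, and for open $O\subset G$,
\begin{equation}\label{hit}
O\cap F_n(x)\neq\emptyset\iff O\cap P_n(x)\text{ is nonmeager}.
\end{equation}
In particular, $F_n(x)$ depends only on $P_n(x)$, and $F_n(hx)=hF_n(x)$ for $h\in G$.

Let $M_x$ consist of $\widehat G$ and of new points $m_0,m_1,\dots$. With the convention $d(g,\emptyset)=1$, extend $d$ to a distance $\rho_x$ on $M_x$ by
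\[
\rho_x(g,m_n)=2+d(g,F_n(x)),\qquad
\rho_x(m_k,m_n)=\begin{cases}4&\text{if }|k-n|=1,\\ 3&\text{if }|k-n|>1.\end{cases}
\]
A triangle with at most one vertex in $\widehat G$ has all its sides in $[2,4]$. In a triangle with exactly two vertices $g,h$ in $\widehat G$, the two other sides are at least $2$ and differ by at most $d(g,h)\leq1$. So $\rho_x$ is a metric, and it is clearly complete and separable.

\begin{prop}\label{metric}
The spaces $M_x$ and $M_y$ are isometric if and only if $x$ and $y$ lie in the same orbit.
\end{prop}

\begin{proof}
If $y=hx$, extend left translation by $h$ to $\widehat G$ and fix every $m_n$. This is an isometry from $M_x$ to $M_y$.

Conversely, let $f\colon M_x\to M_y$ be an isometry. In both spaces, the pairs at distance $4$ are the edges of the path $m_0,m_1,\dots$, which has no nontrivial automorphism. So $f$ fixes every $m_n$, and restricts to an isometry of $\widehat G$. The set
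\[
D_x=G\setminus\bigcup_n\bigl(F_n(x)\mathbin{\triangle}P_n(x)\bigr)
\]
is comeager in $\widehat G$, and so is $D_y$. By the Baire category theorem, there is $g\in D_x$ such that $h=f(g)\in D_y$. For every $n$,
\[
g^{-1}x\in X_n\iff\rho_x(g,m_n)=2\iff\rho_y(h,m_n)=2\iff h^{-1}y\in X_n .
\]
Thus $g^{-1}x=h^{-1}y$.
\end{proof}

\begin{prop}\label{lower}
$E_G^X$ Borel reduces to $\equiv$.
\end{prop}

\begin{proof}
Put $B_x=B(M_x,\rho_x/4)$. By Propositions \ref{banach} and \ref{metric}, $B_x$ and $B_y$ are linearly isometric exactly when $x\mathrel{E_G^X}y$. By Lemma \ref{coding}, we only need a code for $B_x$ in $\cS_1$ which is a Borel function of $x$.

Let $(a_i)$ enumerate the $m_n$ together with a fixed countable dense subset of $G$. By \eqref{hit}, applied to open balls, and by the Montgomery--Novikov theorem, $x\mapsto d(g,F_n(x))$ is Borel for each $g\in G$. So all the maps $x\mapsto\rho_x(a_i,a_j)$ are Borel. Code $B_x$ by
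\[
p_x(v)=\Bigl\|\sum_i v_{2i}u_{a_i}+\sum_i v_{2i+1}\chi_i\Bigr\| .
\]
The suprema in \eqref{formula} can be taken over the countable set $\{a_j : j\in\N\}\sqcup\N$. Hence $x\mapsto p_x(v)$ is Borel for each $v\in V$.
\end{proof}

\noindent{\bf (C) From Banach spaces to a group action.}

Let $\cK$ be the space of bounded operators $K$ on $\ell_1$ such that $\|Ke_n\|_1\to0$. Since $\|K\|=\sup_n\|Ke_n\|_1$, it is the Banach space $c_0(\ell_1)$. In particular, the matrices with finitely many nonzero entries are dense in $\cK$, and $\cK$ is separable. It is also a left ideal of the algebra of bounded operators.

Let $H$ be the set of invertible operators in $I+\cK$. It is closed under products, and under inverses because $(I+K)^{-1}=I-(I+K)^{-1}K$. Being open in $I+\cK$, it is a Polish group for the norm topology.

The Polish group $S_\infty$ of permutations of $\N$ acts continuously on $\ell_1$ by $\pi e_n=e_{\pi(n)}$, and acts by isometries on $\cK$ by $K\mapsto\pi K\pi^{-1}$. The latter action is continuous too, because $\pi K\pi^{-1}$ is a locally constant function of $\pi$ when $K$ has finitely many nonzero entries. Therefore
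\[
\Gamma=H\rtimes S_\infty
\]
is a Polish group for the product topology, and it acts continuously on $\ell_1$ by $(h,\pi)v=h\pi v$. The formula $\gamma\cdot p=p\circ\gamma^{-1}$ then defines a Borel action of $\Gamma$ on $\cS$.

\begin{prop}\label{upper}
The relation $\equiv$ Borel reduces to $E_\Gamma^{\cS}$.
\end{prop}

\begin{proof}
For $B\in\SB$, list the vectors $s_k(B)/\max(1,\|s_k(B)\|)$, each one infinitely often, in an order independent of $B$. We get a sequence $(z_n^B)$, Borel in $B$, every tail of which is dense in the unit ball of $B$. Define $q_B\colon\ell_1\to B$ by $q_Be_n=z_n^B$, and put $p_B(v)=\|q_Bv\|$. The map $B\mapsto p_B$ is Borel, and we show that it is a reduction.

Every $z\in B$ can be written as $q_Bv$ with $\|v\|_1\leq2\|z\|$. Indeed, if $\|z\|=1$, choose $n_0,n_1,\dots$ successively so that $\|z-\sum_{j\leq k}2^{-j}z_{n_j}^B\|\leq2^{-k-1}$ for all $k$, and take $v=\sum_j2^{-j}e_{n_j}$.

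If $p_{B'}=p_B\circ\gamma$ for some $\gamma\in\Gamma$, then $q_{B'}v\mapsto q_B\gamma v$ is a well-defined linear isometry from $B'$ onto $B$.

Conversely, let $J\colon B'\to B$ be a linear isometry. Put $y_n=Jz_n^{B'}$ and $z_n=z_n^B$. All tails of these two sequences are dense in the unit ball of $B$, so we can match their indices by back and forth. At step $k=0,1,\dots$, take the least unmatched index, from $(y_n)$ if $k$ is even and from $(z_n)$ if $k$ is odd. Match it with an unmatched index of the other sequence, so that the two vectors are within $2^{-k-2}$ of each other. The result is a permutation $\pi$ such that the numbers $\|y_n-z_{\pi(n)}\|$ are at most $1/4$ and tend to $0$.

Now lift the errors: choose $w_n\in\ell_1$ with
\[
q_Bw_n=y_n-z_{\pi(n)},\qquad\|w_n\|_1\leq2\|y_n-z_{\pi(n)}\| .
\]
The operator defined by $Ke_{\pi(n)}=w_n$ belongs to $\cK$ and has norm at most $1/2$. So $I+K$ is invertible, and $\gamma=(I+K,\pi)$ belongs to $\Gamma$. For every $n$,
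\[
q_B\gamma e_n=q_B(e_{\pi(n)}+w_n)=y_n=Jq_{B'}e_n .
\]
Hence $q_B\gamma=Jq_{B'}$, and $p_B\circ\gamma=p_{B'}$.
\end{proof}

Propositions \ref{lower} and \ref{upper} give $E_G^X\leq_B{\equiv}\leq_B E_\Gamma^{\cS}$ for every orbit equivalence relation $E_G^X$, including $E_\Gamma^{\cS}$ itself. This proves the main theorem, in the following explicit form.

\begin{thm}
The orbit equivalence relation $E_\Gamma^{\cS}$ is universal, and it is Borel bireducible with linear isometry of separable Banach spaces.
\end{thm}

We close by noting that the theorem of Gao and Kechris, from which \cite{Mel} starts, is a by-product. Proposition \ref{metric} is its lower bound. For its upper bound, replace a metric $d$ by $d/(1+d)$, and apply Proposition \ref{banach}, formula \eqref{formula}, Lemma \ref{coding} and Proposition \ref{upper}.

\end{document}
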